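\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{cost}^*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Chasing Convex Bodies Below the Steiner Bound}
\author{Claude}
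\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In convex body chasing, a player in $\R^d$ must visit convex sets that are revealed one at a time, and is compared with the shortest path that visits them in order. Sellke showed that competitive ratio $d$ is achievable in every norm and is exact for $\ell_\infty$. Christianson recently showed that the ratio is $\Omega(d)$ in every norm. We prove that in Euclidean space the bound $d$ is not optimal, even to first order: for an absolute constant $\epsilon>0$, the ratio $(1-\epsilon)d$ is achievable in every dimension $d\ge2$. In high dimension the same bound holds for chasing convex functions.
\end{abstract}

\section{Introduction}

A player starts at $x_0=0$ in Euclidean $\R^d$ and is shown nonempty closed convex sets $K_1,K_2,\dots$. An \emph{online selector} answers $K_t$ with a point $x_t\in K_t$ that depends only on $K_1,\dots,K_t$, and its cost is $\sum_t|x_t-x_{t-1}|$. Let $\opt$ be the least cost of any sequence of answers to the same requests. The selector is \emph{$\omega$-competitive} if its cost is at most $\omega\cdot\opt$ on every finite request sequence. Let $\omega_d$ be the infimum of the achievable ratios.

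Bubeck, Lee, Li and Sellke \cite{BLLS} proved $\omega_d\le2^{30d}$. The best bounds known today are $cd\le\omega_d\le d$, due to Christianson \cite{Chr} and Sellke \cite{Sel} respectively.

\begin{question}
Is $\omega_d=d$, as it is for the $\ell_\infty$ norm? Is at least $\omega_d=(1-o(1))d$?
\end{question}

We answer both parts in the negative.

\begin{theorem}\label{thm:main}
There is an absolute constant $\epsilon>0$ such that for every $d\ge2$ there is a $(1-\epsilon)d$-competitive online selector.
\end{theorem}

Since $\omega_1=1$, the range of $d$ cannot be extended. The theorem combines two results with independent proofs. The first also covers \emph{convex function chasing}. There the requests are proper lower semicontinuous convex functions $f_t:\R^d\to[0,\infty]$, and the cost is $\sum_t|x_t-x_{t-1}|+f_t(x_t)$. Convex sets are the case $f_t\in\{0,\infty\}$.

\begin{theorem}\label{thm:large}
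There are absolute constants $\epsilon>0$ and $d_0$ such that for every $d\ge d_0$ there is a $(1-\epsilon)d$-competitive algorithm for convex function chasing in $\R^d$.
\end{theorem}

\begin{theorem}\label{thm:small}
For every $d\ge2$, the explicit selector of Subsection~\ref{sec:alg} is $(d-2^{-O(d)})$-competitive.
\end{theorem}

The constant $\epsilon$ that we obtain is minute, and the proof of Theorem~\ref{thm:large} does not exhibit an algorithm. We do not determine the optimal constant. Whether $\omega_d/d$ converges, and to what, remains open.

\subsection{Motivation}

By \cite{Chr}, the upper bound $d$ can be improved by at most a constant factor. The number $d$ enters that bound through the divergence theorem, as the ratio of the surface of the dual ball to its volume. This ratio is the same for all norms, so the bound does not see the geometry of the space. Theorem~\ref{thm:main} shows that the true leading term does see it: Euclidean space is easier than $\ell_\infty$ by a constant factor.

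\subsection{Related works}

The problem is due to Friedman and Linial \cite{FL}, who solved the planar case and gave the lower bound $\sqrt d$. After \cite{BLLS}, linear ratios were found by Argue, Gupta, Guruganesh and Tang \cite{AGGT} and by Sellke \cite{Sel}. Both papers also give the ratio $O(\sqrt{d\log T})$ for $T$ requests. Sellke's \emph{functional Steiner point} has ratio $d$ for bodies and $d+1$ for functions, and his is the closest earlier work. The conjugate of the work function, and the integration by parts that bounds the movement, are taken from it. They extend the use of the Steiner point in \cite{BKLLS}, where nested requests are chased with ratio $O(\sqrt{d\log d})$. The lower bound of \cite{Chr} embeds a recursive construction of Bubeck, Coester and Rabani \cite{BCR}.

Treating thin and thick directions separately is an idea from \cite{ABCGL,BLLS}. Inequality \eqref{eq:sens} below is the bound on total sensitivity known from the theory of coresets \cite{DDHKM,LS}. We also use Sion's minimax theorem \cite{Sion} and Hopf's maximal inequality \cite{Kre}. The latter states that for a stationary Markov chain with transition operator $\mathcal P$ and a function $e\ge0$ of the state,
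\begin{equation}\label{eq:hopf}
\Pr\Big(\sup_{m\ge1}\tfrac1m\textstyle\sum_{t<m}\mathcal P^te>\lambda\Big)\le\E e/\lambda .
\end{equation}

\subsection{Notation and convexity reminders}

We write $\|\cdot\|$ for the operator norm, $P_E$ for the orthogonal projection on $E$, and $\gamma$ for the standard Gaussian density. In matrix inequalities a scalar stands for a multiple of the identity. A ball of radius $r$ in dimension $m$ has Gaussian measure at most $(er^2/m)^{m/2}$.

Until Section~\ref{sec:small}, $\epsilon$ is a small absolute constant and $d$ is large in terms of $\epsilon$. The constants in $\lesssim$ and $O(\cdot)$ depend on neither, and $o(\cdot)$ refers to $d\to\infty$. Put
\[
\bB_j=\{z:|z|^2\le(1+j\epsilon)d\},\qquad \cO=\{z\in\bB_3:\big||z|^2-d\big|>\epsilon d\}.
\]
Integrals in $z$ are always restricted to $\bB_3$. The set $\cO$ has exponentially small Gaussian measure. Fix a smooth cutoff $\chi(z)=\chi_0(|z|^2/d)\in[0,1]$ that equals $1$ on $\bB_2$ and is supported in the interior of $\bB_3$. Then
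\begin{equation}\label{eq:chi}
\nabla(\chi\gamma)=-\alpha_1z\gamma,\qquad\nabla^2(\chi\gamma)=(\alpha_2zz^\top-\alpha_1)\gamma,
\end{equation}
with scalar functions $|\alpha_i|\le2$ that equal $1$ on $\bB_2$. The \emph{thickness matrix} of a smooth convex function $h$ is $H(h)=\int\nabla^2h\,\chi\gamma$.

The first lemma says that a decrease of a convex function cannot concentrate along thin directions.

\begin{lemma}\label{lem:thin}
Let $h\ge h'$ be smooth convex functions on $\bB_3$ and let $G=h-h'$. Let $E$ be a subspace, and suppose that every section of a set $S$ parallel to $E$ has measure at most $\alpha$ under the standard Gaussian of $E$. Then
\[
\int_{S\setminus\cO}G\gamma\lesssim d\,(\alpha+e^{-\epsilon^2d/16})\int G\gamma+\tr(P_EH(h)).
\]
\end{lemma}

\begin{proof}
Work in one section, with coordinates in $E$, and let $m=\dim E$. The section of $\bB_2$ is a centered ball $C$ of some radius $r$. Let $\nu$ be the Gaussian measure conditioned on $C$. The section $S'$ of $(S\cap\bB_3)\setminus\cO$ lies in the centered ball $C'$ of squared radius $r^2-\epsilon d$.

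We claim that $\nu(S')\le2\alpha+e^{-\epsilon^2d/16}$. If $r^2\ge m+\epsilon d/2$, this holds because $C$ has Gaussian measure at least $1/2$. Otherwise, dilating $C'$ by $\sqrt{1+\epsilon/2}$ keeps it inside $C$ and multiplies its measure by at least $(1+\epsilon/2)^{m/2}e^{-\epsilon(m-\epsilon d/2)/4}\ge e^{\epsilon^2d/16}$.

For $x,y\in C$ let $u=(1-\frac1d)y+\frac1dx$. Convexity gives
\[
h'(u)\le(1-\tfrac1d)h(y)+\tfrac1d(h(x)-G(x)),\qquad h(u)\ge h(y)+\tfrac1d\ip{\nabla h(y)}{x-y}.
\]
Hence $G(x)\le d\,G(u)+b(x,y)$, where $b(x,y)=h(x)-h(y)-\ip{\nabla h(y)}{x-y}\ge0$. Since $|u|^2\le|y|^2+2$, the law of $u$ for $y\sim\nu$ has density $O(1)$ with respect to $\nu$. Therefore
\[
\int_{S'}G\,d\nu\lesssim d\,\nu(S')\int G\,d\nu+\iint b\,d\nu\,d\nu .
\]
As $\nu$ is centered, the last term equals $\int\ip{\nabla h(y)}y\,d\nu$. Integration by parts against $\gamma-\gamma|_{\partial C}$ bounds it by $\int\tr(P_E\nabla^2h)\,d\nu$. Now integrate over the sections.
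\end{proof}

The second lemma supplies test functions. A function on a subspace $Z$ is extended to $\R^d$ through $P_Z$, and $\bar\phi$ denotes its Gaussian mean.

\begin{lemma}\label{lem:test}
Let $\phi:Z\to[-1,1]$ be $(\log d)$-Lipschitz. There is a function $f$, supported in $\bB_3$ and depending linearly on $\phi$, such that $f=\phi-\bar\phi$ on $\bB_3\setminus\cO$, $|f|\le3$, $|\nabla f|\lesssim\log d$ and $\int f\gamma=0$. Moreover, for every smooth convex $h$ and every $u\in\R^d$,
\begin{equation}\label{eq:CS}
\Big|\Big\langle u,\int\nabla h\,f\gamma\Big\rangle\Big|\le\log d\cdot\sqrt{u^\top H(h)u\cdot\tr(P_ZH(h))}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_s$ be the Ornstein--Uhlenbeck semigroup on $Z$, and let $F=-\int_0^\infty\nabla U_s\phi\,ds$ be the usual solution of Stein's equation $\operatorname{div}F-\ip zF=\phi-\bar\phi$. Mehler's formula gives $|F|,\|\nabla F\|\le\log d$. Define $f$ by $f\gamma=\operatorname{div}(\chi\gamma F)$, that is, $f=\chi(\phi-\bar\phi)+\ip F{\nabla\chi}$. The first assertions follow, since the derivatives of $\chi$ are $O_\epsilon(d^{-1/2})$. Finally $\int\nabla h\,f\gamma=-\int\nabla^2h\,F\chi\gamma$ with $F\in Z$, and \eqref{eq:CS} is the Cauchy--Schwarz inequality.
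\end{proof}

\section{Proof skeleton: a stationary adversary}\label{sec:skeleton}

\subsection{Target properties}

The conjugate $h_t$ of the work function is convex and decreases with $t$. We call $g_t=h_{t-1}-h_t$ the \emph{payment} at time $t$. The analysis of the Steiner point is nearly tight only if each payment is concentrated near a single point $w_t$. In Subsection~\ref{sec:stat} we turn a failure of Theorem~\ref{thm:large} into a stationary process of this kind.

In Section~\ref{sec:scales} we find a subspace $Z$, spanned by directions of comparable thickness, and two time scales $\tau_1\ll\tau_2$. The payments, projected on $Z$, will have three incompatible properties.
\begin{enumerate}
\item[(i)] Over most windows of length $\tau_1$ they form a spike, because $P_Zw_t$ hardly moves.
\item[(ii)] Up to time $\tau_2$, all these spikes lie in a fixed set of small Gaussian measure. The reason is that they are close to a fixed linear space of dimension $O(\dim Z)$, built from the partial derivatives of $h_0$.
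\item[(iii)] Over the window of length $\tau_2$, a constant fraction of the payments is spread according to the Gaussian measure.
\end{enumerate}
Properties (ii) and (iii) both come from one identity, proved in Subsection~\ref{sec:window}.

\subsection{From a lower bound to a stationary process}\label{sec:stat}

\begin{proposition}\label{prop:stat}
Suppose that no algorithm for convex function chasing in $\R^d$ is $(1-\epsilon)d$-competitive, and let $\lambda_0>0$ be arbitrary. Then there are a stationary Markov chain with finitely many states, vectors $w_t$, and smooth functions $h_t,g_t,\sigma_t$ on $\bB_3$ with the following properties. The functions $h_t$ are convex and adapted, and $h_{t-1}-h_t=g_t\ge0$. Each of $w_t,g_t,\sigma_t,\nabla^2h_t$ is a function of the state at time $t$. With $\E_t$ denoting conditional expectation, $\xi_t=\E_tw_{t+1}-w_t$ and $H_t=H(h_t)$:
\begin{enumerate}
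\item[(a)] $|w_t|^2\le d$, and $\sigma_t-\ip{\xi_t}{\nabla h_t}$ is constant in $z$;
\item[(b)] $\int g_t\gamma+d^{10}\int_\cO g_t\gamma=1$, and the second term has expectation $o(1)$;
\item[(c)] $\E\int(|\sigma_t|+g_t|z-w_t|^2)\gamma\lesssim\epsilon d$;
\item[(d)] $H_t\succeq\lambda_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: duality.} Consider algorithms whose answer after each finite sequence lies in the ball of radius $d\cdot\opt$ of that sequence. They form a product of compact sets, and being $(1-\epsilon)d$-competitive on a given sequence is a closed condition. So there is a finite family of sequences, closed under prefixes, on which no algorithm is $(1-\epsilon)d$-competitive.

Let $R$ exceed $d\cdot\opt$ on this family, and restrict all answers to the compact convex sets $K_t=\{x:|x|\le R,\ f_t(x)\le R\}$. This does not change $\opt$. The cost is convex and lower semicontinuous in the algorithm. By the minimax theorem there is a random sequence $f_1,\dots,f_T$ from the family on which the best algorithm has expected cost greater than $(1-\epsilon)d\,\E\opt$. The end of the sequence is revealed at time $T+1$.

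Write $|x_t-x_{t-1}|=\max_{|v_t|\le1}\ip{v_t}{x_t-x_{t-1}}$ and apply the minimax theorem again. This gives adapted vectors $|v_t|\le1$, with $v_0=v_{T+1}=0$, such that the best expected cost equals
\[
\min_x\E\sum_{t=1}^T\big(\ip{v_t-\E_tv_{t+1}}{x_t}+f_t(x_t)\big).
\]
Put $w_t=-\sqrt d\,v_t$, $a_0=0$, and $a_t=\min_{x\in K_t}(\ip{\xi_t}x+\sqrt d\,f_t(x))$. Put also $\lambda=\sqrt{(1+4\epsilon)d}$ and $c=\lambda\,\E\opt>0$. Then $\E\sum_ta_t\ge(1-3\epsilon)dc$.

\emph{Step 2: the Steiner computation.} Let $h_0=0$ and
\[
h_t(z)=\max_{y_i\in K_i}\Big(\ip z{y_t}-\lambda\sum_{i\le t}\big(|y_i-y_{i-1}|+f_i(y_i)\big)\Big),\qquad y_0=0.
\]
Let $h_{T+1}(z)=\ip z{y^*_T}-\lambda\opt\le h_T(z)$, where $y^*$ is an optimal path. For $1\le t\le T$ and almost every $z$, the gradient $\nabla h_t(z)$ is the point $y_t$ of a maximizing path. On $\bB_4$ this gives $g_t\ge\lambda f_t(\nabla h_t)\ge0$. Hence $\sigma_t:=\ip{\xi_t}{\nabla h_t}-a_t\ge-g_t$, and $\sigma_0=0$. Convolve all these functions with an even bump of small support. They become smooth, and the inequalities $g_t\ge0$ and $\sigma_t\ge-g_t$ persist on $\bB_3$. The function $\E\sum_tg_t$ is affine with constant term $c$.

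Let $X_t=\int\nabla h_t\,\gamma$. Since $w_0=w_{T+1}=0$, summation and integration by parts give
\[
\E\sum_t\ip{\xi_t}{X_t}=\E\sum_t\ip{w_t}{X_{t-1}-X_t}=\E\sum_t\int g_t\ip{w_t}z\gamma+o(c),
\]
where $o(c)$ bounds the term on $\partial\bB_3$. Now use $2\ip{w_t}z\le d+|z|^2-|z-w_t|^2$ and $\E\sum_t\int g_t(d+|z|^2)\gamma\le2dc$. Subtracting $\E\sum_ta_t\int\gamma$ and using $|\sigma_t|\le\sigma_t+2g_t$, we obtain
\begin{equation}\label{eq:cycle}
\E\sum_t\int(|\sigma_t|+g_t|z-w_t|^2)\gamma\lesssim\epsilon dc .
\end{equation}

\emph{Step 3: normalization.} Add $\eta|z|^2/2$ to every $h_t$ and $\eta\ip{\xi_t}z$ to $\sigma_t$, with $\eta>0$ tiny. Then multiply $h_t$, $\sigma_t$ and $c$ by a constant so large that (d) holds. Next add to each $g_t$ a constant in $[0,2]$, lowering the later $h$'s accordingly, so that the left side of (b) is a positive integer. If the multiplier is large enough, this changes $c$ and \eqref{eq:cycle} negligibly. Split step $t$ into that many equal steps by linear interpolation of $h$. The inserted times carry the vector $w_t$, and have $\xi=0$ and $\sigma=0$. The expected number of steps is now $(1+o(1))c$.

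Finally, $h_{T+1}-h_0$ is affine and $w_{T+1}=w_0$, so we may concatenate independent copies of the process. The edges of its finite probability tree are the states of an irreducible Markov chain. Stationary means are expected sums over one copy, divided by the expected length of a copy. Thus \eqref{eq:cycle} gives (c), and the second part of (b) holds because $\cO$ is symmetric and has exponentially small measure.
\end{proof}

From now until the end of Section~\ref{sec:scales} we fix such a process, with $\lambda_0$ a sufficiently large power of $d$, and derive a contradiction.

\subsection{Payments in a window}\label{sec:window}

For an interval $I$, let $P_t(I)$ be the spectral projection of $H_t$ on $I$ and let $N_t(I)$ be its rank. For an integer $\tau\ge1$ put
\[
G_\tau=h_0-h_\tau,\qquad Q_\tau=\int G_\tau\,zz^\top\gamma,\qquad\Delta_\tau=\E_0w_\tau-w_0 .
\]
By \eqref{eq:chi} and (a),
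\begin{equation}\label{eq:dH}
H_t-H_{t-1}=\int g_t(\alpha_1-\alpha_2zz^\top)\gamma,\qquad H_t\xi_t=\int\sigma_t\,\alpha_1z\,\gamma .
\end{equation}
By (b) we have $\int G_\tau\gamma\le\tau$ and $\tr Q_\tau\le2d\tau$, and therefore
\begin{equation}\label{eq:HQ}
\|H_\tau-H_0+Q_\tau\|\le2\tau,\qquad\|H_\tau-H_0\|\le3d\tau .
\end{equation}
Define the \emph{waste} at time $t$, and in the window, by
\[
e_t=\epsilon+\frac1d\int|\sigma_t|\gamma+\frac1{\sqrt d}\int g_t|z-w_t|\gamma+d^{10}\int_\cO g_t\gamma,\qquad\cE_\tau=\E_0\sum_{t=0}^\tau e_t .
\]
Then $\E e_t\lesssim\sqrt\epsilon$. Finally define a positive measure $\Gamma_\tau$ by
\[
\Gamma_\tau(\phi)=\E_0\int\phi\,\varrho\,G_\tau\gamma,\qquad\varrho(z)=\frac{|z-w_\tau|^2+d-|w_\tau|^2}{2d}\in[0,3].
\]

\begin{lemma}\label{lem:window}
\begin{enumerate}
\item[(1)] Let $\phi$ and $f$ be as in Lemma~\ref{lem:test}, known at time $0$, and let $X^\phi_t=\int\nabla h_t\,f\gamma$. Then
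$\big|\Gamma_\tau(\phi-\bar\phi)+\frac1d\ip{\Delta_\tau}{X^\phi_0}\big|\lesssim\cE_\tau$.
\item[(2)] $|H_0\Delta_\tau|\lesssim d^{3/2}(\tau+\cE_\tau)$.
\item[(3)] If $N_0[0,\tau/d^2]\ge d/10$, then $\Gamma_\tau(1)\ge\tau/300-\cE_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be Lipschitz, supported in $\bB_3$ and known at time $0$, with $\int\psi=0$. Let $X_t=\int\nabla h_t\,\psi$. Then $\int\sigma_t\psi=\ip{\xi_t}{X_t}$ and $X_t-X_{t-1}=\int g_t\nabla\psi$. Summation by parts gives
\begin{equation}\label{eq:id}
\E_0\sum_{t=0}^{\tau-1}\int\sigma_t\psi=\ip{\Delta_\tau}{X_0}+\E_0\sum_{t=1}^\tau\int g_t\ip{w_\tau-w_t}{\nabla\psi}.
\end{equation}
For (1) take $\psi=f\gamma$, so that $\nabla\psi=(\nabla f-zf)\gamma$. The left side is $O(d\cE_\tau)$, and the term with $\nabla f$ is $O(\tau\sqrt d\log d)\le d\cE_\tau$. In the remaining term write
\[
\ip{w_t-w_\tau}z=d\varrho+\ip{w_t-z}z+(|z|^2-d)/2 .
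\]
The last two summands, and the region $\cO$, contribute $O(d\cE_\tau)$. What remains is $d\,\Gamma_\tau(\phi-\bar\phi)$.

For (2) take $\psi=\partial_u(\chi\gamma)$ with $|u|=1$. Then $X_0=-H_0u$, $|\psi|\lesssim\sqrt d\,\gamma$ and $|\nabla\psi|\lesssim d\gamma$.

For (3) let $E$ be the range of $P_0[0,\tau/d^2]$ and let $S=\{|P_E(z-w_\tau)|^2\le d/100\}$. The sections of $S$ have exponentially small measure, so Lemma~\ref{lem:thin} gives $\int_{S\setminus\cO}G_\tau\gamma=o(\tau)$. By (b), the integral of $G_\tau\gamma$ outside $S\cup\cO$ is then at least $(1-o(1))\tau-2\sum_{t=1}^\tau e_t$. There we have $\varrho\ge1/200$.
\end{proof}

\section{Scale by scale argument}\label{sec:scales}

Let $\Lambda=\lfloor d^{1/100}\rfloor$, so that $\Lambda^{100}\le d\le2\Lambda^{100}$. We sort the eigenvalues of $H_t$ into the blocks $I_k=[\Lambda^k,\Lambda^{k+1})$. For an interval $I=[a,b)$ write $I^+=[a/\Lambda,b\Lambda)$. We also use smoothed projections, and the corresponding coordinates of $w_t$:
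\[
L^j_t=\Lambda^j(H_t+\Lambda^j)^{-1},\qquad M^j_t=L^j_t(1-L^j_t)^2,\qquad q^j_t=M^j_tw_t .
\]
All scales used below are within a bounded power of $d$ of $\lambda_0$, or larger. By (d) we may therefore assume that $\Lambda^j\ge d^{10}$ in all sums over $j$, and that all window lengths are positive integers.

\subsection{The thickness matrix moves slowly}

The second bound in \eqref{eq:HQ} is too weak for our purposes by a factor of about $d$. Stationarity recovers this factor away from the very thick directions.

\begin{lemma}\label{lem:share}
Let $\Theta\ge6\tau$, $P=P_0[0,\Theta)$ and $D=\tr(P_0[\tau,\Theta)Q_\tau)/\tau$. Then $\E D\le16\,\E N_0[\tau,\Theta)$. Moreover, for $t\le\tau$ and $\Lambda^j\le\Theta/d$,
\[
\|PQ_tP\|\lesssim(1+D)\tau,\qquad\|L^j_t-L^j_0\|\lesssim(1+D)\tau/\Lambda^j .
\]
\end{lemma}

\begin{proof}
Write $Q=Q_\tau$, $P_-=P_0[0,\tau)$, $P'=P_0[\tau,\Theta)$ and $n=N_0[\tau,\Theta)$. By \eqref{eq:HQ} we have $0\preceq H_\tau\preceq H_0+2\tau-Q$, and in particular $P_-QP_-\preceq3\tau$.

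Since $Q\succeq0$, we have $PQP\succeq\frac12P'QP'-P_-QP_-$. So the compression of $H_\tau$ to the range of $P$ is at most $6\tau P_-+A$, where $A=P'(H_0+2\tau-Q/2)P'\succeq0$. Let $\Psi(x)=\min\{(x-6\tau)_+,\Theta-6\tau\}$, a nondecreasing function. The $i$-th smallest eigenvalue of $H_\tau$ is at most that of its compression. Hence
\begin{align*}
\tr\Psi(H_\tau)&\le\tr A+(\Theta-6\tau)N_0[\Theta,\infty),\\
\tr\Psi(H_0)&\ge\tr(P'H_0)-6\tau n+(\Theta-6\tau)N_0[\Theta,\infty).
\end{align*}
Thus $\tr\Psi(H_\tau)-\tr\Psi(H_0)\le8\tau n-\tau D/2$. The left side has mean zero, which proves the first claim.

Next, $Q_t\preceq Q$ and $\|PQP\|\le2(3\tau+\tau D)$. Also
\[
Q\preceq2PQP+4d\tau(1-P)\preceq O\big((1+D)\tau/\Lambda^j\big)(H_0+\Lambda^j).
\]
So $H_t+\Lambda^j$ lies between the multiples $1\pm O((1+D)\tau/\Lambda^j)$ of $H_0+\Lambda^j$. Inverting gives the last claim, which is trivial if its right side exceeds $1$.
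\end{proof}

\subsection{The payment point is slow in thick directions}

Let $\beta^j_t=|\E_tq^j_{t+1}-q^j_t|$.

\begin{lemma}\label{lem:slow}
We have $\sum_j|q^j_t|\lesssim d$ and $\sum_j\Lambda^j\,\E\beta^j_t\lesssim d^2$. Moreover, for all $j$ and $\tau$,
\begin{equation}\label{eq:slow}
\E\frac{|q^j_\tau-q^j_0|^2}{(1+|q^j_0|+|q^j_\tau|)^3}\lesssim\tau\,\E\beta^j_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $A^j=L^j(1-L^j)$. On an eigenvector of $H_t$ with eigenvalue $b$ it acts by the scalar $b\Lambda^j/(b+\Lambda^j)^2$, whose sum over $j$ is $O(1)$. Hence
\begin{equation}\label{eq:sumA}
\textstyle\sum_j|A^j_tu|\lesssim\sqrt d\,|u|\qquad\text{for all }u .
\end{equation}
This gives the first claim.

Now fix $j$, drop it from the notation, and let $\Theta=\Lambda^j$. We have
\[
q_{t+1}-q_t=M_t(w_{t+1}-w_t)+(M_{t+1}-M_t)w_{t+1}.
\]
Since $M_t=L_tA_tH_t/\Theta$, \eqref{eq:dH} gives $\Theta|M_t\xi_t|\lesssim\int|\sigma_t||A_tz|\gamma$. Let $\delta=H_{t+1}-H_t$, so that $\|\delta\|\le3d$. Then $L_{t+1}-L_t=-L_t\delta L_t/\Theta+O(d^2/\Theta^2)$, and the product rule for $M=(1-L)L(1-L)$ gives
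\[
M_{t+1}-M_t=\Theta^{-1}(L_t\delta L_tA_t-A_t\delta A_t+A_tL_t\delta L_t)+O(d^2/\Theta^2).
\]
Apply this to $w_{t+1}$, and use \eqref{eq:dH} in the third term. We get
\[
\Theta\beta_t\lesssim\int|\sigma_t||A_tz|\gamma+d\,\E_t|A_tw_{t+1}|+d\,\E_t\int g_{t+1}|A_tz|\gamma+d^3/\Theta .
\]
Summing over $j$ with \eqref{eq:sumA} and (c) gives the second claim.

Finally let $V(q)=\sqrt{1+|q|^2}$, so that $\nabla^2V\succeq V^{-3}$. The left side of \eqref{eq:slow} is at most a constant times
\[
\E\big[V(q_\tau)-V(q_0)-\ip{\nabla V(q_0)}{q_\tau-q_0}\big].
\]
The first two terms cancel by stationarity. Since $|\nabla V|\le1$, the last one is at most $\tau\,\E\beta_0$.
\end{proof}

The next lemma compares the spectral decompositions at different times.

\begin{lemma}\label{lem:frames}
Let $I=[\Lambda^j,\Lambda^{j+m})$ with $m\ge1$. Suppose that $\|L^j_s-L^j_0\|$ and $\|L^j_t-L^j_0\|$ are at most $\eta$. Then for $z\in\bB_3$,
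\[
|P_0(I)(z-w_s)|\le|P_t(I^+)(z-w_t)|+O(\Lambda^m)\Big(|q^j_t-q^j_s|+\eta\sqrt{dN_0(I)}\Big).
\]
\end{lemma}

\begin{proof}
Let $u$ be a unit eigenvector of $H_0$ with eigenvalue in $I$, and write $L^j_0u=\ell u$. Then $|(L^j_t-\ell)u|\le\eta$. On the range of $1-P_t(I^+)$, the eigenvalues of $L^j_t$ are at distance $\gtrsim\Lambda^{-m}$ from $\ell$. Hence $\|P_0(I)(1-P_t(I^+))\|\lesssim\Lambda^m\eta\sqrt{N_0(I)}$, and we apply this to $z-w_t$.

On the range of $P_0(I)$ we have $M^j_0\succeq\Lambda^{-m}/8$. Hence
\[
|P_0(I)(w_t-w_s)|\le8\Lambda^m|M^j_0(w_t-w_s)|\lesssim\Lambda^m(|q^j_t-q^j_s|+\eta\sqrt d).
\]
Add the two bounds. If $N_0(I)=0$ there is nothing to prove.
\end{proof}

\subsection{The crowded scenario}

We now rule out blocks that contain many eigenvalues. In such a block $w_t$ would visit polynomially many points before the block counts as thin. Their neighborhoods have superpolynomially small measure, which contradicts Lemma~\ref{lem:thin}.

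\begin{lemma}\label{lem:crowd}
$\E\sum_kN_0(I_k)\,\one\{N_0(I_k)>\sqrt\Lambda\}\le d/10$.
\end{lemma}

\begin{proof}
Let $m=10^5$, and let $j$ range over one residue class modulo $m$. For each $j$ put
\[
J=[\Lambda^j,\Lambda^{j+m}),\qquad\tau=\Lambda^{j+m},\qquad\tau'=\Lambda^{j-3m},\qquad n'=N_0[\tau\Lambda^{-400},\tau\Lambda^{400}).
\]
Choose the residue class so that $\sum_j\E n'\le800d/m$. It suffices to bound the sum over $j$ of $\E N_0(J)\one\{N_0(J)>\sqrt\Lambda\}$.

For each multiple $s$ of $\tau'$ in $[0,\tau)$, let
\[
n_s=N_s(J),\qquad S_s=\{z:|P_s(J)(z-w_s)|^2\le\sqrt\epsilon\,n_s\}.
\]
Let $S$ be the union of those $S_s$ for which $n_s>\max\{\sqrt\Lambda,2n'\}$. Pick $t$ uniformly in $\{1,\dots,\tau\}$, and let $s$ be the largest multiple of $\tau'$ with $s<t$. By (b),
\[
n_s\one\{n_s>\sqrt\Lambda\}\le2n'+2d^{10}n_s\int_\cO g_t\gamma+\frac1{\sqrt\epsilon}\int g_t|P_s(J)(z-w_s)|^2\gamma+d\int_{S\setminus\cO}g_t\gamma .
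\]
Take expectations and sum over $j$. By stationarity the left side becomes the quantity to be bounded. We treat the four terms on the right in turn.

The first term gives at most $d/50$. The second gives $o(d)$ by (b), because \eqref{eq:HQ} implies $n_s\le N_t(J^+)$.

For the third term, apply Lemma~\ref{lem:frames} with $s$ as the initial time. By \eqref{eq:HQ} we may take $\eta=3d\Lambda^{-3m}$. Since $|q^j|\le\sqrt d$, Lemma~\ref{lem:slow} gives $\sum_j\E|q^j_t-q^j_s|^2\lesssim d^{7/2}\Lambda^{-3m}$. So the error terms sum to $o(1)$. Each eigenvalue lies in at most two of the intervals $J^+$, so by (c) the main terms sum to $O(\sqrt\epsilon\,d)$.

For the fourth term, let $E$ be the range of $P_0[0,\tau\Lambda^{-400})$, and consider a set $S_s$ in the union. Let $Y$ consist of the vectors in the range of $P_s(J)$ that are orthogonal to the $n'$ eigenvectors counted by $n'$. Then $\dim Y\ge n_s/2$. A unit vector $u\in Y$ has $u^\top H_0u\le4d\tau$ by \eqref{eq:HQ}, and hence $|P_Eu|^2\ge1/2$. So the standard Gaussian of $E$ projects to a Gaussian on $Y$ with covariance at least $1/2$. Every section of $S_s$ parallel to $E$ therefore has measure at most $(4e\sqrt\epsilon)^{n_s/4}\le e^{-\sqrt\Lambda}$. There are $\Lambda^{4m}$ values of $s$, so $\Pr(S\ne\emptyset)\le\Lambda^{4m}\E N_0(J)$. By Lemma~\ref{lem:thin}, the expectation of the fourth term is
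\[
\lesssim d^2\big(\Lambda^{4m}e^{-\sqrt\Lambda}+e^{-\epsilon^2d/16}\big)\Lambda^{4m}\,\E N_0(J)+\frac d\tau\,\E\tr(P_EH_0).
\]
Since $\sum_j\tr(P_EH_0)/\tau\lesssim d\Lambda^{-400}$, the sum of this over $j$ is $o(1)$.
\end{proof}

\subsection{Choosing one scale}

For an index $k$ put
\[
\tau_1=\Lambda^{k-112},\qquad\tau_2=\Lambda^{k-91},\qquad\cW=[\Lambda^{k-1000},\Lambda^{k+1000}),\qquad n=N_0(I_k).
\]
Let $P$ and $D$ be as in Lemma~\ref{lem:share} with $\tau=\tau_2$ and $\Theta=\Lambda^{k+1000}$. Pick $t$ uniformly in $\{1,\dots,\tau_2\}$, and let $s$ be the largest multiple of $\tau_1$ with $s<t$. We write $\bar\E$ and $\bar\Pr$ for expectation and probability over $t$ and the chain, given the state at time $0$.

\begin{lemma}\label{lem:choice}
There are a state at time $0$ and an index $k$ such that:
\begin{enumerate}
\item[(P1)] $1\le n\le\sqrt\Lambda$, $\ N_0(\cW)\le10^5n$, and $N_0[0,\Lambda^{k+1})\ge d/4$;
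\item[(P2)] $\cE_{\tau_2}\le\epsilon^{1/4}\tau_2$ and $\bar\E\int g_t|P_t(I_k^+)(z-w_t)|^2\gamma\le\sqrt\epsilon\,n$;
\item[(P3)] for $|j-k|\le1000$, each of the following is at most $\Lambda$:
\[
\E_0D,\quad\bar\E N_s(\cW),\quad\Lambda^2\,\bar\Pr(|q^k_t-q^k_s|>\Lambda^{-2}),\quad|q^j_0|,\quad\E_0|q^j_{\tau_2}|,\quad\frac{\Lambda^j}{d\tau_2}\E_0\sum_{i<\tau_2}\beta^j_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give the pair (state, $k$) the weight $\Pr(\text{state})\cdot n$. The total weight is $d$. The three conditions in (P1) fail on weight at most $d/10$, $d/50$ and $d/4$, by Lemma~\ref{lem:crowd}, by $\sum_kN_0(\cW)\le2000d$, and trivially. The first condition in (P2) fails on weight $O(\epsilon^{1/4}d)$ by \eqref{eq:hopf}. The second fails on weight $O(\sqrt\epsilon\,d)$ by (c) and stationarity.

For each quantity in (P3), with $j-k$ fixed, the expectations sum over $k$ to $O(d)$. This is immediate from stationarity and Lemmas~\ref{lem:share} and~\ref{lem:slow}, except for the third quantity. For that one, \eqref{eq:slow} gives
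\[
\Pr(|q^k_t-q^k_s|>\Lambda^{-2})\lesssim\Lambda^{-2}\,\E|q^k_0|+\Lambda^{10}\tau_1\,\E\beta^k_0,
\]
and the right side sums to $O(d\Lambda^{-2})$. So the expected number of indices $k$ that violate (P3) is $O(d/\Lambda)$. Those with $n\le\sqrt\Lambda$ have weight $o(d)$. The total failing weight is less than $d$.
\end{proof}

Fix such a state and index. Let $Z$ be the range of $P_0(I_k)$, so that $\tr(P_ZH_0)\le\Lambda^{k+2}$. Let $r=\epsilon^{1/8}\sqrt n$, and let $\Phi$ be the set of $(1/r)$-Lipschitz functions $Z\to[-1,1]$. Lemma~\ref{lem:test} applies to all of them. Target property (iii) is the following.

\begin{lemma}\label{lem:long}
$\Gamma_{\tau_2}(1)\ge\tau_2/400$, and $|\Gamma_{\tau_2}(\phi-\bar\phi)|\lesssim\epsilon^{1/4}\tau_2$ for all $\phi\in\Phi$.
\end{lemma}

\begin{proof}
By (P1), $N_0[0,\Lambda^{k-1000})\ge d/10$, so the first claim follows from Lemma~\ref{lem:window}(3). For the second, let $\Delta=\Delta_{\tau_2}$. We show that
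\begin{equation}\label{eq:DHD}
\Delta^\top H_0\Delta\lesssim\Lambda^5d\tau_2 .
\end{equation}
The eigenvalues below $\tau_2$ contribute at most $4d\tau_2$. Those above $\Lambda^{k+800}$ contribute at most $|H_0\Delta|^2\Lambda^{-k-800}\lesssim\tau_2$, by Lemma~\ref{lem:window}(2). For each of the $O(1)$ remaining blocks $I_j$, (P3) and Lemma~\ref{lem:share} give
\begin{align*}
|P_0(I_j)\Delta|\lesssim\Lambda|M^j_0\Delta|&\le\Lambda\big(|\E_0q^j_{\tau_2}-q^j_0|+\sqrt d\,\E_0\|M^j_{\tau_2}-M^j_0\|\big)\\
&\lesssim\Lambda^2\big(\min\{1,d\tau_2/\Lambda^j\}+\sqrt d\,\tau_2/\Lambda^j\big).
\end{align*}
Squaring and multiplying by $\Lambda^{j+1}$ gives $O(\Lambda^5d\tau_2)$, because $\Lambda^j\ge\tau_2$. This proves \eqref{eq:DHD}.

Since $d\tau_2\ge\Lambda^{k+9}$, inequality \eqref{eq:CS} now gives $|\ip\Delta{X^\phi_0}|\lesssim d\tau_2\log d/\Lambda$. Conclude with Lemma~\ref{lem:window}(1) and (P2).
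\end{proof}

Let $\cL$ be the linear space of functionals on $\Phi$ spanned by $\phi\mapsto\bar\phi$ and by $\phi\mapsto\ip u{X^\phi_0}$, for $u$ in the range of $P_0(\cW)$. Its dimension is at most $10^5n+1$. Let $\cC$ be the set of points $c\in Z$ for which there are a probability measure $\nu$ on $Z$ and $\ell\in\cL$ with
\[
\nu(B(c,r))\ge9/10,\qquad\sup_{\phi\in\Phi}|\nu(\phi)-\ell(\phi)|\le1/10 .
\]
Both $\cL$ and $\cC$ are determined at time $0$. For the short window $(s,s+\tau_1]$, write $G^s,\Delta^s,\cE^s,\Gamma^s$ for the objects of Subsection~\ref{sec:window} with $s$ as the initial time. Target property (i), and the first half of (ii), are the following.

\begin{lemma}\label{lem:short}
With $\bar\Pr$-probability $1-O(\epsilon^{1/8})$ we have $P_Zw_s\in\cC$ and
\begin{equation}\label{eq:spike}
\E_s\int_{|P_Z(z-w_s)|>r}G^s\gamma\le\epsilon^{1/8}\tau_1 .
\end{equation}
\end{lemma}

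\begin{proof}
Suppose that $D\le\Lambda^2$ and $|q^k_t-q^k_s|\le\Lambda^{-2}$. By (P3) this fails with probability at most $2/\Lambda$. By Lemma~\ref{lem:share}, Lemma~\ref{lem:frames} then applies with $m=1$ and $\eta\lesssim\Lambda^{-89}$. It gives $|P_Z(z-w_s)|\le|P_t(I_k^+)(z-w_t)|+r/2$. So by (P2),
\[
\bar\E\int_{|P_Z(z-w_s)|>r}g_t\gamma\le4\sqrt\epsilon\,n/r^2+2/\Lambda\lesssim\epsilon^{1/4}.
\]
By Markov's inequality, (P2) and (P3), the following hold with probability $1-O(\epsilon^{1/8})$:
\[
\eqref{eq:spike},\qquad\cE^s\le\epsilon^{1/8}\tau_1,\qquad N_s(\cW)\le\Lambda^2,\qquad D\le\Lambda^2 .
\]
We show that these imply $P_Zw_s\in\cC$.

Since $H_s\preceq H_0+2\tau_2$, (P1) gives $N_s[0,2\Lambda^{k+1})\ge d/4$. Hence $N_s[0,\Lambda^{k-1000})\ge d/10$, and $\Gamma^s(1)\ge\tau_1/400$ by Lemma~\ref{lem:window}(3).

Split $\Delta^s=u_-+u+u_+$ according to whether the eigenvalue of $H_0$ is below, in, or above $\cW$. By Lemma~\ref{lem:window}(2) and \eqref{eq:HQ}, $|H_0\Delta^s|\lesssim d^{3/2}\tau_2$. Therefore $|u_+|\lesssim\Lambda^{-900}$ and $u_\pm^\top H_0u_\pm\lesssim\Lambda^{k-800}$. Let $\phi\in\Phi$. As $d\tau_1\ge\Lambda^{k-12}$, inequality \eqref{eq:CS} gives $\ip{u_\pm}{X^\phi_0}=o(d\tau_1)$.

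Next, $X^\phi_s-X^\phi_0=\int G_s(\nabla f-zf)\gamma$ has norm $O(\sqrt d\,\tau_2)$. By Cauchy--Schwarz and Lemma~\ref{lem:share},
\[
|P(X^\phi_s-X^\phi_0)|\lesssim\tau_2\log d+\sqrt{\tau_2\|PQ_sP\|}\lesssim\Lambda\tau_2 .
\]
Since $\tau_2=\Lambda^{21}\tau_1$, it follows that $|\ip{\Delta^s}{X^\phi_s-X^\phi_0}|\lesssim\sqrt d\,\Lambda^{22}\tau_1=o(d\tau_1)$. Lemma~\ref{lem:window}(1) now gives, uniformly in $\phi\in\Phi$,
\[
\Gamma^s(\phi)=\Gamma^s(1)\,\bar\phi-\tfrac1d\ip u{X^\phi_0}+O(\epsilon^{1/8}\tau_1).
\]
Let $\nu$ be the image of $\Gamma^s/\Gamma^s(1)$ under $P_Z$. It is within $O(\epsilon^{1/8})$ of $\cL$ on $\Phi$. By \eqref{eq:spike}, it has mass $1-O(\epsilon^{1/8})$ in $B(P_Zw_s,r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

Let $c_1,\dots,c_p\in\cC$ have pairwise distances greater than $4r$, and let $(\nu_i,\ell_i)$ be their witnesses. Let $\phi_i\in\Phi$ be a nonnegative bump that equals $1$ on $B(c_i,r)$ and vanishes outside $B(c_i,2r)$. Every signed sum $\sum_j\pm\phi_j$ lies in $\Phi$, so $\sum_j|\ell_i(\phi_j)-\nu_i(\phi_j)|\le1/10$. Also $\nu_i(\phi_i)\ge9/10$ and $\sum_{j\ne i}\nu_i(\phi_j)\le1/10$. Hence the matrix $(\ell_i(\phi_j))_{i,j}$ is strictly diagonally dominant, and so it is invertible. This shows that $p\le\dim\cL\le10^5n+1$.

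Take a maximal such family. Let $\phi\in\Phi$ be nonnegative, equal to $1$ on the balls $B(c_i,5r)$, and zero outside the balls $B(c_i,6r)$. Then
\[
\bar\phi\le(10^5n+1)(36e\,\epsilon^{1/4})^{n/2}\lesssim\epsilon^{1/8}.
\]
If $P_Zw_s\in\cC$, then $\phi=1$ on $B(P_Zw_s,r)$. Summing Lemma~\ref{lem:short} over the short windows gives
\[
\Gamma_{\tau_2}(1-\phi)\le3\,\E_0\int(1-\phi)G_{\tau_2}\gamma\lesssim\epsilon^{1/8}\tau_2 .
\]
For small $\epsilon$, the first part of Lemma~\ref{lem:long} then yields
\[
\Gamma_{\tau_2}(\phi-\bar\phi)=(1-\bar\phi)\Gamma_{\tau_2}(1)-\Gamma_{\tau_2}(1-\phi)\ge\tau_2/500 .
\]
This contradicts the second part of that lemma. So the process of Proposition~\ref{prop:stat} does not exist, and a $(1-\epsilon)d$-competitive algorithm does. \qed

\section{Fixed dimension argument}\label{sec:small}

In this section $d\ge2$ is arbitrary, $B$ is the closed unit ball, $\bS$ is its boundary, and $\avg$ denotes a uniform average. We show that the functional Steiner point beats the bound $d$ if it ignores the requests that it already satisfies.

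\subsection{Halfspaces that cut the Steiner point}

Consider finitely many halfspaces $\Pi_t=\{x:\ip{n_t}x\ge a_t\}$ with $|n_t|=1$. The work function is given by $W_0(x)=|x|$ and $W_t(x)=\min_{y\in\Pi_t}(W_{t-1}(y)+|x-y|)$. For $p\in B$ put
\[
h_t(p)=\sup_x\big(\ip px-W_t(x)\big),\qquad g_t=h_{t-1}-h_t\ge0,\qquad s_t=\avg_B\nabla h_t .
\]
Put also $m_t=\avg_\bS g_t$ and $m=\sum_tm_t$. We recall three facts from \cite{Sel}. For almost every $p$, the point $\nabla h_t(p)$ attains the supremum and lies in $\Pi_t$, so that $s_t\in\Pi_t$. By the divergence theorem, $s_{t-1}-s_t=d\avg_\bS(g_t(\theta)\theta)$, and hence $|s_t-s_{t-1}|\le dm_t$. Finally $m\le\opt$.

Since $\sum_tg_t$ is concave, we also have
\begin{equation}\label{eq:ball}
\textstyle\sum_t\avg_Bg_t\ge m .
\end{equation}
Assume from now on that $s_{t-1}\notin\Pi_t$ for every $t$. Let $L=10d\cdot2^{100d^2}$.

\begin{lemma}\label{lem:credit}
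$\sum_t\avg_B(g_t-Lm_t)_+\le m/5$.
\end{lemma}

\begin{proof}
Let $Y_t=\nabla h_t(p)-s_t$, with $p$ uniform in $B$. Let $Z_t$ be the convex set with support function $\zeta_t(u)=\E|\ip{Y_t}u|$. Take an Auerbach basis $u_i$ for the seminorm $\zeta_t$, modulo its kernel. This means that $\zeta_t(u_i)=1$ and that the coefficients of every $u$ are at most $\zeta_t(u)$ in absolute value. The gauge of $Z_t$ at $Y_t$ is then almost surely at most $\sum_i|\ip{Y_t}{u_i}|$, which has mean at most $d$. Hence
\begin{equation}\label{eq:sens}
\textstyle\sum_{j\ge1}2^j\Pr(Y_t\notin2^jZ_t)\le2d .
\end{equation}

Fix $R\ge1$ and let $\Omega_t=s_t+RZ_t$. We need two geometric facts.

First, every point of $\Omega_{t-1}$ is within $3Rdm_t$ of $\Omega_t$. To see this, let $|u|=1$ and let $\kappa(p)=\pm1$ be the sign of $\ip{Y_{t-1}}u$. Then
\[
\zeta_{t-1}(u)-\zeta_t(u)\le\avg_B(\kappa\,\partial_ug_t)+|s_t-s_{t-1}|.
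\]
On each chord parallel to $u$ the function $\kappa$ is nondecreasing, by convexity of $h_{t-1}$. So the integral of $\kappa\,\partial_ug_t$ along the chord is at most the sum of the values of $g_t$ at its two ends. This gives $\avg_B(\kappa\,\partial_ug_t)\le dm_t$ and $\zeta_{t-1}-\zeta_t\le2dm_t$ on unit vectors, as needed.

Second, every point of $\Omega_t$ is within $2Rdm_t$ of $\Pi_t$. Indeed $\nabla h_t\in\Pi_t$ and $s_{t-1}\notin\Pi_t$, so $\zeta_t(n_t)\le2(\ip{n_t}{s_t}-a_t)\le2dm_t$. In particular $W_t\le W_{t-1}+4Rdm_t$ on $\Omega_t$.

Now consider the potential
\[
\Psi_t(p)=h_t(p)+\min_{x\in\Omega_t}\big(W_t(x)-\ip px\big)\ge0 .
\]
It vanishes for $t=0$, and it vanishes whenever $Y_t\in RZ_t$. The function being minimized is $2$-Lipschitz, so the two facts give $\Psi_t-\Psi_{t-1}\le10Rdm_t-g_t$. Distinguishing the cases $\Psi_t>0$ and $\Psi_t=0$, we get
\[
(g_t-10Rdm_t)_+\le10Rdm_t\,\one\{Y_t\notin RZ_t\}+\Psi_{t-1}-\Psi_t .
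\]
Average over $p$, and sum over $t$ and over $R=2^j$ for $1\le j\le100d^2$. By \eqref{eq:sens} the right side is at most $20d^2m$. The left side is at least $100d^2\sum_t\avg_B(g_t-Lm_t)_+$.
\end{proof}

Let $\rho=(5dL)^{-1/(d-1)}=2^{-O(d)}$.

\begin{lemma}\label{lem:move}
$\sum_t|s_t-s_{t-1}|\le(d-\rho^2/7)\,m$.
\end{lemma}

\begin{proof}
Let $u_t$ be the unit vector in the direction of $s_{t-1}-s_t$. Then
\[
|s_t-s_{t-1}|=d(m_t-l_t),\qquad\text{where }\ l_t=\tfrac12\avg_\bS\big(g_t|\theta-u_t|^2\big).
\]
Let $T_t$ be the set of points of $B$ within $\rho$ of the line $u_t+\R n_t$. Its relative volume is at most $d\rho^{d-1}=1/(5L)$. By Lemma~\ref{lem:credit}, $\sum_t\avg_B(g_t\one_{T_t})\le2m/5$. By \eqref{eq:ball}, $\sum_t\avg_B(g_t\one_{B\setminus T_t})\ge3m/5$.

Lagrange duality gives $h_t(p)=\min\{h_{t-1}(p+\lambda n_t)-\lambda a_t:\lambda\ge0,\ p+\lambda n_t\in B\}$. Therefore $g_t(p)$ is the integral of $(a_t-\partial_{n_t}h_{t-1})_+$ from $p$ to $\bS$ in the direction $n_t$. So on each chord parallel to $n_t$, the function $g_t$ is largest at an endpoint. The chords have length at most $2$, and those outside $T_t$ end at distance more than $\rho$ from $u_t$. Hence
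\[
\avg_B(g_t\one_{B\setminus T_t})\le2d\avg_\bS\big(g_t\one\{|\theta-u_t|>\rho\}\big)\le4dl_t/\rho^2 .
\]
Summing over $t$ gives $d\sum_tl_t\ge3\rho^2m/20\ge\rho^2m/7$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:small} and \ref{thm:main}}\label{sec:alg}

The selector keeps a list of halfspaces, initially empty, together with the point $s$ that the previous subsection assigns to this list.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Lazy Steiner point.} On receiving $K_t$:
\begin{enumerate}
\item Set $\delta_t=2^{-t}\rho^2\,\opt(K_1,\dots,K_t)/28$.
\item While $\dist(s,K_t)>\delta_t$: append the halfspace that contains $K_t$, whose boundary passes through the projection of $s$ on $K_t$ and is orthogonal to the segment from $s$ to that projection; then update $s$.
\item Answer with the projection of $s$ on $K_t$.
\end{enumerate}}}
\medskip

Each appended halfspace contains the current request and excludes the current $s$. So the offline cost of the list is at most $\opt$, and by Lemma~\ref{lem:move} the point $s$ moves at most $(d-\rho^2/7)\opt$ in total. Each pass through the loop moves $s$ by more than $\delta_t$, so the loop ends if $\delta_t>0$. If $\delta_t=0$, then all requests so far contain $0=s$ and the loop is not entered. The projections in the last step add at most $2\sum_t\delta_t\le\rho^2\opt/14$ to the cost. The selector is therefore $(d-\rho^2/14)$-competitive, which proves Theorem~\ref{thm:small}.

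Theorem~\ref{thm:main} follows by using Theorem~\ref{thm:large} for $d\ge d_0$ and Theorem~\ref{thm:small} for the finitely many dimensions $2\le d<d_0$, after decreasing $\epsilon$. \qed

\end{document}
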